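\documentclass[a4paper,11pt]{article}
\usepackage[sc]{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\rk}{\mathrm{rk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A product formula for mixed partition functions\\ and their edge-connection rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Regts and Sevenster that the $t$-th edge-connection matrix of the partition function of a $(k,2\ell)$-color edge coloring model has rank at most $(k+2\ell)^t$. We write the partition function as a linear functional applied to a product of commuting factors, one for each edge. The rank bound then amounts to counting monomials. The same formula shows that mixed partition functions are well defined.

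\medskip
\noindent \textbf{M.S.C. [2020]} Primary 05C31; Secondary 05C45, 15A75
\end{abstract}

\section{Introduction}
Partition functions of vertex models, also called edge coloring models, entered graph theory through the work of de la Harpe and Jones~\cite{HJ}. Regts and Sevenster added a skew-symmetric variant~\cite{RS17} and later combined the two kinds into \emph{mixed partition functions}~\cite{RS21}. This larger class contains the evaluations of the characteristic polynomial and the integer evaluations of the circuit partition polynomial. The present paper concerns the main theorem of~\cite{RS21}, which limits how much information such a parameter can carry across an edge cut.

\paragraph{Edge connection matrices}
We write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Our graphs are finite. Loops and parallel edges are allowed, and so are \emph{circles}, which are closed edges without vertices.

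A \emph{$t$-fragment} is a graph in which $t$ vertices of degree one carry the labels $1,\ldots,t$. Given $t$-fragments $F_1$ and $F_2$, take their disjoint union and identify vertices with equal labels. The labeled vertices now have degree two. Suppressing them one by one gives a graph denoted by $F_1*F_2$; here suppressing a vertex whose only edge is a loop leaves a circle. The \emph{edge-connection matrix} $M_{f,t}$ of a complex-valued graph parameter $f$ has a row and a column for each $t$-fragment, and its entries are $M_{f,t}(F_1,F_2)=f(F_1*F_2)$.

\paragraph{Rank growth}
If $f$ is the partition function of an ordinary edge coloring model with $k$ colors, then $\rk(M_{f,t})\le k^t$, cf.~\cite{Sz7}: once the colors of the glued edges are fixed, the sum over colorings factors. Schrijver~\cite{S15} turned this bound into a characterization. For mixed partition functions, Regts and Sevenster~\cite[Theorem~6]{RS21} proved the bound $(k+2\ell)^t$. They conjectured that, conversely, every $f$ with $f(\emptyset)=1$ and exponentially bounded ranks is a mixed partition function. This was recently proved by Whistler~\cite{W26}, who refers to~\cite{RS21} for the rank bound.

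The difficulty in the mixed case is that the definition uses an orientation and a sign for each circuit, and circuits may cross the cut many times. The proof in~\cite{RS21} extends orientations and circuit decompositions to fragments and records the open trails in a directed matching. It attaches to these data a tensor, normalized by a permutation sign and a fourth root of unity. It then shows that the tensor is invariant under reversing a trail, reorients the two fragments so that they fit, and recovers the circuit signs from a lemma on pairs of matchings. That the partition function is well defined is taken from~\cite{RS17}. A second route is to identify the partition function with a tensor network in the category of super vector spaces and to cut that network. Such an identification is carried out in~\cite{W26} as a step towards the converse.

\paragraph{Our contributions}
We remove the orientations and the circuits \emph{before} cutting the graph, by means of a product formula (Proposition~\ref{prop:product}). As a result no trails, matchings, normalizations or reorientations occur, and no tensor calculus is needed. The whole treatment of the circuit signs is the one-line identity~\eqref{eq:circuit}. The proof uses no result from the literature; in particular it establishes well-definedness along the way.

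The ingredients have a history. That a closed loop of anticommuting variables produces a minus sign is classical in physics, see for example McKane~\cite{M80} and Parisi and Sourlas~\cite{PS80}. Our edge factor is, up to normalization, the scalar product of orthosymplectic spin models, cf.~\cite{CSS07}. For $\ell=0$, products of these factors occur in the work of Draisma, Gijswijt, Lov\'asz, Regts and Schrijver~\cite{DGLRS12}. The link between mixed partition functions and supersymmetry is pointed out in~\cite[Section~5]{RS21}, and Proposition~\ref{prop:product} can be seen as an elementary counterpart of the identification in~\cite{W26}. Subdividing an edge by an equality constraint, as in Lemma~\ref{lem:subdivide}, is customary for Holant problems, cf.~\cite{CLX11}. Our contribution is the short proof that results from combining these devices.

\section{Definitions}\label{sec:def}
We recall the construction from~\cite{RS21}. It will be convenient to let different vertices carry different weights.

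\subsection{Edge coloring models}
Fix $k,\ell\in\N$ and let $A:=S\C^k\otimes\bigwedge\C^{2\ell}$. This algebra has central generators $e_1,\ldots,e_k$ and anticommuting generators $f_1,\ldots,f_{2\ell}$, and we write its product as juxtaposition. Put
\[
g_j:=-f_{j+\ell}\quad\text{and}\quad g_{j+\ell}:=f_j\qquad\text{for } j\in[\ell].
\]
A \emph{$(k,2\ell)$-color edge coloring model} is a linear functional $h\in A^*$. In a \emph{weighted graph}, each vertex $v$ carries such a functional $h_v$, its \emph{weight}.

\subsection{Mixed partition functions}
Let $G=(V,E)$ be a graph without circles. For $H\subseteq E$, let $\delta_H(v)$ be the set of ends at $v$ of the edges in $H$, so that a loop is counted twice. Call $H$ \emph{Eulerian} if $|\delta_H(v)|$ is even for all $v$.

For each Eulerian $H$, choose an orientation $\omega$ of $H$ with equal indegree and outdegree at every vertex. Choose also a \emph{compatible local pairing} $\kappa$, that is, for each $v$ a partition $\kappa_v$ of $\delta_H(v)$ into ordered pairs $(a,b)$ with $a$ incoming and $b$ outgoing. Following the pairs splits $H$ into directed closed trails, the \emph{$\kappa$-circuits}. Their number is denoted by $c(\kappa)$.

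\begin{df}
The \emph{partition function} of a weighted graph $G=(V,E)$ without circles is
\begin{equation}\label{eq:def}
p(G):=\sum_{\substack{H\subseteq E\\ H\text{ Eulerian}}}(-1)^{c(\kappa)}
\sum_{\substack{\phi:H\to[2\ell]\\ \psi:E\setminus H\to[k]}}\ \prod_{v\in V}
h_v\Bigl(\prod_{a\in\delta_{E\setminus H}(v)}e_{\psi(a)}\prod_{(a,b)\in\kappa_v}f_{\phi(a)}g_{\phi(b)}\Bigr),
\end{equation}
where both ends of an edge have the color of that edge. Each circle added to $G$ multiplies $p(G)$ by $k-2\ell$. If all weights equal $h$, we write $p_h(G)$ and call $p_h$ the \emph{mixed partition function} of $h$.
\end{df}

We shall see in Proposition~\ref{prop:product} that \eqref{eq:def} does not depend on the choices of $\omega$ and $\kappa$.

\begin{ex}\label{ex:iota}
Let $\iota\in A^*$ take the value $1$ on $e_i^2$ for $i\in[k]$, the value $-1$ on $f_jf_{j+\ell}$ for $j\in[\ell]$, and the value $0$ on the rest of the monomial basis of $A$. Then
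\begin{equation}\label{eq:iota}
\iota(e_ie_j)\text{ and }\iota(f_ig_j)\text{ equal $1$ if $i=j$, and $0$ otherwise.}
\end{equation}
So a component consisting of a single loop at a vertex of weight $\iota$ contributes to \eqref{eq:def} the factor $\sum_i\iota(e_i^2)-\sum_j\iota(f_jg_j)=k-2\ell$, just as a circle does.
\end{ex}

The result to be proved is the following, where $0^0=1$.

\begin{theorem}[Regts and Sevenster~\cite{RS21}]\label{thm:main}
For every $h\in(S\C^k\otimes\bigwedge\C^{2\ell})^*$ and every $t\in\N$,
\[
\rk(M_{p_h,t})\le(k+2\ell)^t.
\]
\end{theorem}

We derive the product formula in Section~\ref{sec:product} and deduce the theorem in Section~\ref{sec:rank}.

\section{A product formula for mixed partition functions}\label{sec:product}
We give each vertex its own copy of the generators. For a finite set $U$ of weighted vertices, let $A_U$ be the tensor product of the polynomial algebra on the symbols $e_i(v)$ and the exterior algebra on the symbols $f_j(v)$, where $i\in[k]$, $j\in[2\ell]$ and $v\in U$. Thus $f_i(u)$ and $f_j(v)$ anticommute also when $u\ne v$. For $x\in A$, let $x(v)$ be its copy in the generators at $v$. A monomial is \emph{even} if it has an even number of anticommuting factors. Even monomials are central.

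Define a linear functional $\la\cdot\ra_U$ on $A_U$ by setting, for monomials $x_v\in A$,
\begin{equation}\label{eq:functional}
\Bigl\la\prod_{v\in U}x_v(v)\Bigr\ra_U:=
\begin{cases}
\prod_{v\in U}h_v(x_v)&\text{if every $x_v$ is even,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
For a fixed order of $U$, this prescribes the functional on the monomial basis of $A_U$. The order is immaterial: reordering changes the product at most by a sign, and not at all if every $x_v$ is even. For disjoint sets $U$ and $W$ we have
\begin{equation}\label{eq:split}
\la xy\ra_{U\cup W}=\la x\ra_U\,\la y\ra_W\qquad\text{for } x\in A_U,\ y\in A_W,
\end{equation}
since this holds for monomials by \eqref{eq:functional}.

For vertices $u$ and $v$, possibly equal, put
\[
\sigma_{uv}:=\sum_{i=1}^k e_i(u)e_i(v),\qquad
\tau_{uv}:=\sum_{j=1}^{2\ell}g_j(u)f_j(v)=\sum_{j=1}^{\ell}\bigl(f_j(u)f_{j+\ell}(v)+f_j(v)f_{j+\ell}(u)\bigr).
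\]
Both elements are central, and both are symmetric in $u$ and $v$. So for a graph $G$ with vertex set $V$, with $m$ circles and with remaining edge set $E$, the product
\[
P(G):=(k-2\ell)^m\prod_{uv\in E}(\sigma_{uv}+\tau_{uv})\in A_V
\]
is defined without ordering or orienting the edges.

\begin{proposition}\label{prop:product}
For every weighted graph $G$ with vertex set $V$, and for all choices of $\omega$ and $\kappa$ in \eqref{eq:def}, we have $p(G)=\la P(G)\ra_V$.
\end{proposition}

\begin{proof}
Circles contribute the same factor to both sides, so assume there are none. Then
\[
P(G)=\sum_{H\subseteq E}\ \prod_{uv\in E\setminus H}\sigma_{uv}\prod_{uv\in H}\tau_{uv}.
\]
Every monomial in the summand of $H$ has $|\delta_H(v)|$ anticommuting factors at $v$. Hence $\la\cdot\ra_V$ vanishes on this summand unless $H$ is Eulerian.

Let $H$ be Eulerian, with its chosen $\omega$ and $\kappa$. By symmetry we may write the factor of each edge of $H$ as $\sum_j g_j(u)f_j(v)$, with $u$ its tail and $v$ its head. Multiplying out gives one term for each pair of colorings $\phi:H\to[2\ell]$ and $\psi:E\setminus H\to[k]$. Fix such a term. If a $\kappa$-circuit visits $v_0,v_1,\ldots,v_n=v_0$ along edges of colors $j_1,\ldots,j_n$, then its edges contribute
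\begin{equation}\label{eq:circuit}
\prod_{r=1}^n\bigl(g_{j_r}(v_{r-1})f_{j_r}(v_r)\bigr)
=-\prod_{r=1}^n\bigl(f_{j_r}(v_r)g_{j_{r+1}}(v_r)\bigr),\qquad j_{n+1}:=j_1.
\end{equation}
Here we have moved the first factor $g_{j_1}(v_0)$ to the end, past the other $2n-1$ factors. The brackets on the right correspond to the pairs of $\kappa$ along the circuit. They are central, so after applying \eqref{eq:circuit} to every circuit we can sort them by vertex. The term becomes
\[
(-1)^{c(\kappa)}\prod_{v\in V}\Bigl(\prod_{a\in\delta_{E\setminus H}(v)}e_{\psi(a)}(v)\prod_{(a,b)\in\kappa_v}f_{\phi(a)}(v)g_{\phi(b)}(v)\Bigr),
\]
and $\la\cdot\ra_V$ maps this to the term of $(H,\phi,\psi)$ in \eqref{eq:def}.
\end{proof}

\section{The edge-connection rank of mixed partition functions}\label{sec:rank}
We first note that the labeled vertices need not be suppressed when two fragments are glued, provided that they get the weight $\iota$ of Example~\ref{ex:iota}.

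\begin{lemma}\label{lem:subdivide}
Subdividing an edge or a circle of a weighted graph $G$ by a new vertex of weight $\iota$ does not change $p(G)$.
\end{lemma}

\begin{proof}
For a circle this is Example~\ref{ex:iota}. For any other edge, an Eulerian set of the new graph contains both halves or neither, so the Eulerian sets of the two graphs correspond. If it contains both, orient them like the old edge and pair them at the new vertex. This preserves $c(\kappa)$. In either case, by \eqref{eq:iota}, the new vertex contributes the factor $1$ if the two halves have the same color and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every $t$-fragment, identify the labeled vertices with the elements of $[t]$. Give them the weight $\iota$, and give all other vertices the weight $h$. Let
\[
Z:=\bigl\{z_1(1)z_2(2)\cdots z_t(t)\ \big|\ z_1,\ldots,z_t\in\{e_1,\ldots,e_k,f_1,\ldots,f_{2\ell}\}\bigr\}\subseteq A_{[t]},
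\]
a set of $(k+2\ell)^t$ monomials. Let $F$ be a $t$-fragment with set of unlabeled vertices $U$. Its labeled vertices have degree one, so every monomial of $P(F)$ contains exactly one generator at each of them. Hence
\[
P(F)=\sum_{z\in Z}P_z(F)\,z\qquad\text{with } P_z(F)\in A_U.
\]

Now let $F_1$ and $F_2$ be $t$-fragments, with disjoint sets of unlabeled vertices $U_1$ and $U_2$. Identifying equally labeled vertices gives a weighted graph $G$ with $P(G)=P(F_1)P(F_2)$, and $G$ arises from $F_1*F_2$ by $t$ subdivisions. By Lemma~\ref{lem:subdivide}, Proposition~\ref{prop:product} and \eqref{eq:split},
\begin{equation}\label{eq:factor}
\begin{aligned}
p_h(F_1*F_2)=p(G)&=\la P(F_1)P(F_2)\ra_{U_1\cup[t]\cup U_2}\\
&=\sum_{z\in Z}\la P_z(F_1)\ra_{U_1}\,\la zP(F_2)\ra_{[t]\cup U_2}.
\end{aligned}
\end{equation}
For each $z$, the first factor depends only on $F_1$ and the second only on $F_2$. So $M_{p_h,t}$ is a sum of $(k+2\ell)^t$ matrices of rank at most one.
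\end{proof}

\section{Concluding remarks}
The proof in~\cite{RS21} also exhibits $M_{p_h,t}$ as a Gram matrix, and such a representation follows here as well. Expand $P(F_2)$ in \eqref{eq:factor}. Only the even monomials of each $P_w(F_2)$ contribute, and these are central, so
\[
p_h(F_1*F_2)=\sum_{z,w\in Z}\la P_z(F_1)\ra_{U_1}\,\la zw\ra_{[t]}\,\la P_w(F_2)\ra_{U_2}.
\]

Finally, we have neither divided nor taken roots, and we have not used that the unlabeled vertices all have the same weight. The bound $(k+2\ell)^t$ therefore holds, with the same proof, over any field and for the larger matrix indexed by fragments whose unlabeled vertices carry arbitrary weights.

\end{document}
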